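\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cI}{\mathcal I}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Optimal remainders in the Edgeworth expansion of $U$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For sums of independent and identically distributed variables, five moments and Cram\'er's condition make the two-term Edgeworth expansion accurate to order $n^{-3/2}$. We study this accuracy for nondegenerate $U$-statistics of order two, with Cram\'er's condition imposed only on the first projection. It is governed by the rank $r$ of the canonical kernel on the orthogonal complement of that projection.
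First, if $r\ge11$, we prove the classical bound $O(n^{-3/2})$. The Wilcoxon statistic shows that no continuous approximation can do better.
Second, for every $r\ge1$ we prove the bound $O(n^{-5/4+\varepsilon})$, and we show that the exponent $5/4$ is optimal, even for a fixed bounded kernel with a uniformly distributed first projection. The exponent previously available for this class, due to Bloznelis and G\"otze (\textit{Probab. Theory Related Fields} \textbf{183} (2022), 1153--1235), was $1+1/600$. The proofs use signed smoothing, a multiplicative inequality localized in the linear part, and a Fresnel representation of the quadratic part.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

For a standardized sum of $n$ independent and identically distributed variables, the link between assumptions and accuracy of approximation is well understood. Three moments give the Berry--Esseen rate $n^{-1/2}$. Five moments and Cram\'er's condition give a two-term Edgeworth expansion with remainder $O(n^{-3/2})$, and further moments give further terms \cite[Chapter~VI]{Petrov}. We ask how much of the second statement survives for $U$-statistics.

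Hoeffding's decomposition \cite{Hoeffding48} splits a $U$-statistic of order two into a linear part and a canonical quadratic part. At the Berry--Esseen level, the quadratic part only has to be small, and the theory is essentially complete. Friedrich \cite{Friedrich} obtained the rate $n^{-1/2}$ under optimal moment conditions. Jing and Wang \cite{JW} proved a one-term expansion under the same moments and a nonlattice condition. Jing, Liu, Wang and Zhou \cite{JLWZ} recently settled two conjectures of Bentkus, Jing and Zhou \cite{BJZ}. They proved a bound that is linear in the variance of the nonlinear part, for every fixed order, and they reached the optimal moment conditions for Studentized $U$-statistics of order two.

From the order $n^{-1}$ onward, the quadratic part can create a lattice structure that is absent from the linear part. Callaert, Janssen and Veraverbeke \cite{CJV} obtained a two-term expansion with remainder $o(n^{-1})$ under a condition on conditional characteristic functions. Bickel, G\"otze and van Zwet \cite{BGZ86} replaced it by the requirement that the canonical kernel have enough nonzero eigenvalues. Bentkus, G\"otze and van Zwet \cite{BGZ97} proved the bound $O(n^{-1})$ for general symmetric statistics under Cram\'er's condition on the linear part. They also showed that this bound cannot be improved if arbitrary $n$-dependent kernels are allowed.

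The closest result to ours is that of Bloznelis and G\"otze \cite{BG22}. They treat general symmetric statistics whose quadratic part is not \emph{reducible}, in a sense recalled below. For a non-reducible kernel of order two with five moments, their Corollary~1 gives the remainder $O(n^{-1-1/600})$. They remark that their exponent is far from optimal. This leaves two questions. When does the classical remainder $O(n^{-3/2})$ hold? What is the true exponent for the class of all non-reducible kernels?

For degenerate $U$-statistics, the counterpart of the first question was answered by Bentkus and G\"otze \cite{BG99}. They proved the optimal rate $n^{-1}$ for kernels with sufficiently many nonzero eigenvalues.

We answer both questions for fixed kernels of order two. First, eleven nonzero eigenvalues, counted modulo the linear part, suffice for the classical remainder. Second, the exponent for the non-reducible class is exactly $5/4$. In particular, Cram\'er's condition and non-reducibility do not yield a three-term expansion, whatever moments are assumed.

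\subsection{Main results}

Let $X_1,X_2,\ldots$ be independent with common law $P$ on a measurable space $\mathcal X$. Let $h:\mathcal X^2\to\R$ be measurable and symmetric. Neither $P$ nor $h$ depends on $n$. Put $\theta=\E h(X_1,X_2)$ and
\[
 U_n=\binom n2^{-1}\sum_{i<j}h(X_i,X_j).
\]
The first projection and the canonical kernel are
\[
 g(x)=\E h(x,X_1)-\theta,\qquad \eta(x,y)=h(x,y)-\theta-g(x)-g(y).
\]
Write $g_i=g(X_i)$ and $\eta_{ij}=\eta(X_i,X_j)$. We assume throughout that
\begin{equation}\label{eq:assumptions}
 \E|h(X_1,X_2)|^5<\infty,\qquad \E g_1^2=1,\qquad
 \limsup_{|s|\to\infty}|\E e^{\ii sg_1}|<1.
\end{equation}
The second condition is a normalization, and the third is Cram\'er's condition. Let $F_n$ be the distribution function of $S_n=\sqrt n\,(U_n-\theta)/2$.

Define $\mu_j=\E g_1^j$ and
\[
 a_0=\E\eta_{12}^2,\quad a_1=\E g_1g_2\eta_{12},\quad
 a_2=\E g_1^2g_2\eta_{12},\quad a_3=\E g_1g_2\eta_{13}\eta_{23}.
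\]
Set $\kappa_2=a_0/2$, $\kappa_3=\mu_3+3a_1$ and $\kappa_4=\mu_4-3+12a_2+12a_3$. With $\Phi$ the standard normal distribution function, the two-term Edgeworth expansion is
\begin{equation}
 N_n=\Phi-\frac{\kappa_3}{6\sqrt n}\Phi^{(3)}
 +\frac1n\Big\{\frac{\kappa_2}2\Phi^{(2)}+\frac{\kappa_4}{24}\Phi^{(4)}
 +\frac{\kappa_3^2}{72}\Phi^{(6)}\Big\}.
\end{equation}

Regard $\eta$ as an integral operator on $L^2(P)$. Let $\Pi$ be the orthogonal projection onto $g^\perp$, and define
\begin{equation}
 r=\operatorname{rank}(\Pi\eta\Pi)\in\{0,1,2,\ldots,\infty\}.
\end{equation}
Then $r=0$ if and only if $\eta(x,y)=g(x)b(y)+b(x)g(y)$ for some $b$. These are the reducible kernels of \cite{BG22}. Our first result gives the classical remainder.

\begin{theorem}\label{thm:large}
Assume \eqref{eq:assumptions} and $11\le r\le\infty$. There is a constant $C$, depending on $h$ and $P$, such that for all $n\ge2$,
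\begin{equation}
 \norm{F_n-N_n}_\infty\le Cn^{-3/2}.
\end{equation}
\end{theorem}

No smoothness of $h$ is required, and $U_n$ may be lattice-valued. Proposition~\ref{prop:wilcoxon} shows that the rate cannot be improved, even if $N_n$ is replaced by an arbitrary continuous function.

Some lower bound on the rank is necessary in Theorem~\ref{thm:large}. Our second result covers the remaining non-reducible kernels.

\begin{theorem}\label{thm:finite}
Assume \eqref{eq:assumptions} and $1\le r<\infty$. For every $\varepsilon>0$ there is a constant $C$, depending on $h$, $P$ and $\varepsilon$, such that for all $n\ge2$,
\begin{equation}
 \norm{F_n-N_n}_\infty\le Cn^{-\frac32+\frac1{2r+2}+\varepsilon}.
\end{equation}
\end{theorem}

Together the two theorems give, for every non-reducible kernel,
\begin{equation}\label{eq:five-fourths}
 \norm{F_n-N_n}_\infty=O(n^{-5/4+\varepsilon}).
\end{equation}
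Proposition~\ref{prop:five-fourths} constructs a bounded kernel with $r=1$ and uniformly distributed $g_1$ for which the error exceeds $n^{-5/4}/\log n$ for infinitely many $n$. Adding further terms to the expansion does not help. Hence the exponent in \eqref{eq:five-fourths} is optimal.

We do not know the optimal exponent for $2\le r\le10$, and we do not claim that $11$ is the least possible threshold. Unlike \cite{BG22}, we do not treat higher Hoeffding orders or $n$-dependent laws.

\subsection{Notation, proof strategy and organization}

The letters $C$ and $c$ denote positive constants that may depend on $h$, $P$ and $\varepsilon$. It suffices to consider large $n$. We may assume that the $\sigma$-field on $\mathcal X$ is countably generated, so that $L^2(P)$ is separable. Its norm is written $\norm{\cdot}_2$. Put $\bar n=n-1$ and
\[
 G_I=\sum_{i\in I}g_i,\qquad G=\sum_{i=1}^ng_i,\qquad
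 Q=\frac1{\bar n}\sum_{i<j}\eta_{ij},\qquad V=G+Q=\sqrt n\,S_n.
\]
We work with the Fourier transforms
\[
 f(s)=\E e^{\ii sV},\qquad \widehat N_n(s)=\int e^{\ii s\sqrt n\,x}\dd N_n(x).
\]
Smoothing at frequency $H$ costs $1/(H\sqrt n)$. Thus Theorem~\ref{thm:large} requires frequencies up to $n$, and \eqref{eq:five-fourths} requires frequencies up to $n^{3/4}$. Cram\'er's condition gives no direct control of $f$ beyond $\sqrt n$, and $f$ can have peaks there.

We first explain the proof of Theorem~\ref{thm:large}. G\"otze's symmetrization \cite{Gotze79}, used in \cite{BGZ86}, makes $f$ negligible only up to $n^{1-\varepsilon}$, where $\varepsilon$ decreases with the rank. The multiplicative inequality of Bentkus and G\"otze \cite{BG97,BG99} confines the remaining peaks to a few windows of bounded length. Integration in absolute value then gives only $n^{-1}$. Following Prawitz \cite{Prawitz} and \cite{JLWZ}, we keep the Fourier integral signed. Integrating over one window localizes $V$ to a bounded interval, which has probability $O(n^{-1/2})$. The main new step, Proposition~\ref{prop:mult}, shows that the multiplicative inequality survives this localization, so that the two gains multiply. The price is that $\eta$ is replaced by $\Pi\eta\Pi$.

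For finite rank, a Fresnel integral writes $f$ as a superposition of characteristic functions of sums. Cram\'er's condition keeps their peaks apart; separation of peaks is also central in \cite{BG22}. We count the peaks and estimate each by van der Corput's lemma, as in the classical treatment of lattice point problems.

Section~\ref{sec:prelim} treats low frequencies and smoothing. Section~\ref{sec:large} proves Theorem~\ref{thm:large} and its optimality. Section~\ref{sec:finite} proves Theorem~\ref{thm:finite} and the optimality of the exponent $5/4$.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Characteristic functions and moment bounds}

For a measurable $\psi:\mathcal X\to\R$, define
\[
 \vartheta(\psi)=\E e^{\ii\psi(X_1)},\qquad
 D(\psi)=1-|\vartheta(\psi)|^2=\E\big[1-\cos\{\psi(X_1)-\psi(X_2)\}\big].
\]

\begin{lemma}\label{lem:D}
\begin{enumerate}[label=\textup{(\roman*)}]
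\item The functional $\sqrt D$ is even and subadditive. Moreover, $\sqrt{D(\psi)}\le\norm\psi_2$ and $|\vartheta(\psi)|\le e^{-D(\psi)/2}$.
\item If $\xi:\mathcal X\to\R^p$ is square integrable with nonsingular covariance, there is $c>0$ such that $D(u\cdot\xi)\ge c|u|^2$ for $|u|\le c$.
\item We have $D(sg)\ge c\min\{1,s^2\}$ for all $s$. For each $b>0$, uniformly in $\psi$,
\begin{equation}\label{eq:one-dim}
 \int_{-2}^2e^{-bnD(sg+\psi)}\dd s\le C_bn^{-1/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $2D(\psi)=\E|e^{\ii\{\psi(X_1)-\psi(X_2)\}}-1|^2$ and Minkowski's inequality. Part (ii) is the second-order expansion of a characteristic function at zero. Cram\'er's condition implies $\sup_{|s|\ge a}|\vartheta(sg)|<1$ for every $a>0$. Together with (ii), this gives the first assertion of (iii). Let $s_0$ minimize $D(sg+\psi)$ on $[-2,2]$. By subadditivity,
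\[
 4D(sg+\psi)\ge D((s-s_0)g)\ge c(s-s_0)^2,\qquad |s|\le2,
\]
and \eqref{eq:one-dim} follows.
\end{proof}

We use three standard bounds. For every set $\mathcal P$ of pairs $i<j$,
\begin{equation}\label{eq:pair-moment}
 \E\Big|\sum_{(i,j)\in\mathcal P}\eta_{ij}\Big|^5\le C|\mathcal P|^{5/2}.
\end{equation}
This follows by applying the martingale inequality $\|\sum d_j\|_{L^5}^2\le C\sum\|d_j\|_{L^5}^2$ first in $j$ and then in $i$. The Berry--Esseen theorem gives
\begin{equation}\label{eq:concentration}
 \sup_v\Pp(|G_I-v|\le K)\le CKn^{-1/2},\qquad |I|\ge n/4,\quad K\ge1.
\end{equation}
Finally, let $Y_i$ be independent copies of a centered Hilbert space valued variable with $\E\|Y_1\|^5<\infty$. For fixed $1/2<a<b$ and all $m\le n$,
\begin{equation}\label{eq:tail}
 \Pp\Big(\Big\|\sum_{i\le m}Y_i\Big\|>n^b\Big)\le Cn^{1-5a}.
\end{equation}
Indeed, truncation at $n^a$ changes the sum with probability at most $Cn^{1-5a}$ and shifts its mean by $O(1)$. By Rosenthal's inequality in Hilbert space \cite{Pinelis}, the centered truncated sum has $p$th moment at most $C_p(n^{p/2}+n^{1+ap})$. Now take $p$ large.

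The next lemma disposes of the low frequencies. Its proof follows the usual pattern of \cite{CJV,BGZ86}.

\begin{lemma}\label{lem:low}
We have
\[
 \int_{|s|\le2n^{1/4}}|f(s)-\widehat N_n(s)|\,\frac{ds}{|s|}\le Cn^{-3/2}.
\]
\end{lemma}

\begin{proof}
First let $|s|\le n^{-3/10}$. Put $t=s\sqrt n$, $\vartheta=\vartheta(sg)$ and $M_j=\E(e^{\ii sG}Q^j)$. By \eqref{eq:pair-moment},
\[
 f(s)=\sum_{j=0}^4\frac{(\ii s)^j}{j!}M_j+O(|s|^5).
\]
The last term contributes $O(n^{-3/2})$ to the integral. Write $\mathcal R$ for any quantity bounded by $C(1+|t|)^Ce^{-ct^2}$.

Expand $Q^j$ as a sum over multigraphs with $j$ edges. Consider one with $v$ vertices, $v_1$ of which have degree one. By canonicality, the factor $e^{\ii sg}$ at each of these $v_1$ vertices may be replaced by $e^{\ii sg}-1$. Integrate over those vertices using the Cauchy--Schwarz inequality, and then apply H\"older's inequality. The expectation is bounded in modulus by $C|s|^{v_1}|\vartheta|^{n-v}$. There are $O(n^v)$ multigraphs of the given type, and $v-v_1/2\le j$. Hence $M_j=\mathcal R$, and the terms $j=3,4$ contribute $O(n^{-3/2})$.

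For $j=0$, the classical expansion \cite[Chapter~VI]{Petrov} is
\[
 M_0=e^{-t^2/2}\Big\{1+\frac{\mu_3(\ii t)^3}{6\sqrt n}
 +\frac{(\mu_4-3)(\ii t)^4}{24n}+\frac{\mu_3^2(\ii t)^6}{72n}\Big\}
 +n^{-3/2}|t|\mathcal R.
\]
For $j=1$, Taylor's formula and H\"older's inequality give
\begin{align*}
 M_1&=\frac n2\vartheta^{n-2}\E\{\eta_{12}(e^{\ii sg_1}-1)(e^{\ii sg_2}-1)\}
 =\frac n2\vartheta^{n-2}\{(\ii s)^2a_1+(\ii s)^3a_2+O(s^4)\}\\
 &=\frac12e^{-t^2/2}\Big\{a_1(\ii t)^2+\frac{a_2(\ii t)^3}{\sqrt n}
 +\frac{a_1\mu_3(\ii t)^5}{6\sqrt n}\Big\}+n^{-1}\mathcal R.
\end{align*}
For $j=2$, equal, adjacent and disjoint pairs of edges give the three terms in
\[
 M_2=e^{-t^2/2}\{a_0/2+a_3(\ii t)^2+a_1^2(\ii t)^4/4\}+n^{-1/2}\mathcal R.
\]
Thus $M_0+\ii sM_1-s^2M_2/2=\widehat N_n(s)+n^{-3/2}|t|\mathcal R$, which settles this range.

Now let $n^{-3/10}\le|s|\le2n^{1/4}$. Here $\widehat N_n(s)$ is smaller than any power of $1/n$, so it suffices to show that $|f(s)|\le Cn^{-2}$. Let $m=\lceil(\log n)^2\max\{1,s^{-2}\}\rceil$ and condition on $X_i$, $i>m$. Up to a conditionally constant term,
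\[
 V=\sum_{j\le m}(g+\xi)(X_j)+Q_m,\qquad
 \xi=\frac1{\bar n}\sum_{i>m}\eta(\cdot,X_i),\qquad
 Q_m=\frac1{\bar n}\sum_{i<j\le m}\eta_{ij}.
\]
By \eqref{eq:tail} with $a=0.7$, we have $\norm\xi_2\le n^{-0.27}$ outside an event of probability $O(n^{-2})$. When this bound holds, Lemma~\ref{lem:D} gives $D(s(g+\xi))\ge c\min\{1,s^2\}$. Expand $e^{\ii sQ_m}$ to second order. By \eqref{eq:pair-moment}, the remainder contributes at most $C(|s|m/n)^3\le Cn^{-2}$. Each remaining term involves at most four of $X_1,\ldots,X_m$. These terms therefore contribute at most
$Cn^4|\vartheta(s(g+\xi))|^{m-4}\le Cn^4e^{-c(\log n)^2}$.
\end{proof}

\subsection{A signed smoothing inequality}

We need two majorants. For each fixed $b\in(0,1]$ there is a function $\omega$ with
\begin{equation}\label{eq:omega}
 \frac1{1+x^2}\le\omega(x)=\int_{-b}^b\widehat\omega(s)e^{\ii sx}\dd s\le\frac C{1+x^2},
\end{equation}
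where $\widehat\omega$ vanishes outside $[-b,b]$ and each of its derivatives is bounded on $\R\setminus\{0\}$. To obtain it, convolve $(1+x^2)^{-1}$ with a suitable nonnegative Schwartz function whose Fourier transform is supported in $[-b,b]$.

Similarly, for each integer $K\ge1$ there is a trigonometric polynomial with
\begin{equation}\label{eq:periodic}
 \frac1{1+K^2(1-\cos x)}\le\sum_{|\nu|\le K}c_\nu e^{\ii\nu x},\qquad |c_\nu|\le C/K.
\end{equation}
Take a constant multiple of the convolution of the left side with the Fej\'er kernel of order $K$. The left side has integral $O(1/K)$ over a period, and it changes by a bounded factor under shifts of size $1/K$.

For $T\ge1$, define
\[
 \cI(T)=\sup_{m,v}\Big|\int m(s)e^{-\ii sv}f(s)\dd s\Big|.
\]
The supremum is over $v\in\R$ and smooth functions $m$ supported in $[T/2,2T]$ with $|m^{(j)}|\le T^{-1-j}$ for $0\le j\le6$. The following is a version of Prawitz's inequality \cite{Prawitz} with a smooth multiplier.

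\begin{lemma}\label{lem:smoothing}
For $n^{1/4}\le H\le n$,
\[
 \norm{F_n-N_n}_\infty\le\frac C{H\sqrt n}+C\sum_T\cI(T),
\]
where $T$ runs over the powers of two in $[n^{1/4},2H]$.
\end{lemma}

\begin{proof}
Fix a smooth even function $\chi$, supported in $[-1,1]$ and equal to one on $[-1/2,1/2]$. Let
\[
 \Psi(z)=\frac12+\frac{\ii}{2\pi}\operatorname{p.v.}\int\chi(s)e^{\ii sz}\frac{ds}s.
\]
Then $\Psi(0)=1/2$, and $-\Psi'$ is an even Schwartz function of integral one. Hence $|\1_{\{z\le0\}}-\Psi(z)|\le C_0\omega(z)$, where we take $b=1$ in \eqref{eq:omega}. The indicator therefore lies between the two functions
\[
 \Psi(Hz)\pm C_0\omega(Hz)=\frac12+\operatorname{p.v.}\int m_\pm(s)e^{\ii sz}\dd s,
 \qquad m_\pm(s)=\frac{\ii\chi(s/H)}{2\pi s}\pm\frac{C_0}H\widehat\omega(s/H).
\]
Each differs from the indicator by $O(1/H)$ in $L^1(\R)$. Since $N_n'$ is uniformly bounded,
\[
 \norm{F_n-N_n}_\infty\le\frac C{H\sqrt n}
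 +\max_\pm\sup_v\Big|\int m_\pm(s)e^{-\ii sv}\{f(s)-\widehat N_n(s)\}\dd s\Big|.
\]
The multipliers vanish for $|s|>H$ and satisfy $|m_\pm^{(j)}(s)|\le C_j|s|^{-1-j}$. Insert a smooth dyadic partition of unity in $|s|$. Lemma~\ref{lem:low} bounds the sum of the pieces with $T<n^{1/4}$. In the other pieces $\widehat N_n$ is negligible, and negative frequencies reduce to positive ones by conjugation.
\end{proof}

\section{Proof and optimality of Theorem~\ref{thm:large}}\label{sec:large}

We assume $r\ge11$. Let $A=\{1,\ldots,\lfloor n/2\rfloor\}$, let $B=\{1,\ldots,n\}\setminus A$, and let $(X_i')$ be an independent copy of the sample. Write
\[
 \mu(\tau)=1/|\tau|+|\tau|/n.
\]

\subsection{A bilinear estimate}

Let $\delta_j$, $j\in A$, be independent of each other and of both samples. They take the values $0,1,-1$ with probabilities $1/2,1/4,1/4$. Define
\begin{equation}\label{eq:Z-zeta}
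 Z=\sum_{j\in A}\delta_j\{g(X_j')-g(X_j)\},\qquad
 \zeta=\frac1{\bar n}\sum_{j\in A}\delta_j\{\eta(X_j',\cdot)-\eta(X_j,\cdot)\}.
\end{equation}
Thus $\zeta$ is a random function on $\mathcal X$.

\begin{lemma}\label{lem:bilinear}
There is $c_1>0$ such that, for $1\le|\tau|\le c_1n$,
\[
 \mathcal K(\tau):=\E\Big[\1_{\{|Z|\le1\}}\int_{-2}^2e^{-nD(\sigma g+\tau\zeta)/16}\dd\sigma\Big]
 \le Cn^{-1}\mu(\tau)^{11}.
\]
\end{lemma}

\begin{proof}
We first select a set of test points. Let $z=(z_a,z_a')_{a=0}^{11}$ have independent coordinates with law $P$, and put
\[
 \gamma_a=g(z_a)-g(z_a'),\qquad \beta_a=\eta(\cdot,z_a)-\eta(\cdot,z_a'),\qquad
 W_a=(\gamma_a,\Pi\beta_a)\in\R\oplus L^2(P).
\]
The continuous linear functionals of $W_0$ are the variables $\psi(z_0)-\psi(z_0')$ with $\psi=\alpha g+\eta\Pi u$, where $\alpha\in\R$ and $u\in L^2(P)$. These centered functions $\psi$ form a space of dimension $1+r\ge12$. Hence no subspace of dimension $11$ contains $W_0$ almost surely. Choosing the vectors one at a time, we see that with positive probability $\gamma_0\ne0$ and $W_0,\ldots,W_{11}$ are linearly independent. On this event, the functions $g$ and
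\[
 \bar\beta_a=\beta_a-(\gamma_a/\gamma_0)\beta_0,\qquad 1\le a\le11,
\]
are centered and linearly independent. By Lemma~\ref{lem:D}(ii) and countable additivity, there are $c_0\in(0,1)$ and a set $\mathcal Z$ of positive probability on which
\begin{equation}\label{eq:good}
 |\gamma_0|\ge c_0,\qquad \norm{\beta_0}_2\le1/c_0,\qquad
 D(\rho g+u\cdot\bar\beta)\ge c_0|u|^2\quad\text{for }|\rho|,|u|\le c_0.
\end{equation}

For every $\psi$, the definition of $D$ gives
\[
 D(\psi)\ge\frac{\Pp(\mathcal Z)}{12}\,
 \E\Big[\sum_{a=0}^{11}\big(1-\cos\{\psi(z_a)-\psi(z_a')\}\big)\Bigm|\mathcal Z\Big].
\]
By Jensen's inequality, it suffices to prove the lemma, uniformly in $z\in\mathcal Z$, with the exponential replaced by
\[
 \prod_{a=0}^{11}e^{-cn(1-\cos x_a)},\qquad
 x_a=\sigma\gamma_a+\frac\tau{\bar n}\sum_{j\in A}\delta_j\{\beta_a(X_j')-\beta_a(X_j)\}.
\]
Let $K_0=\lfloor\sqrt n\rfloor$ and $K=\lfloor\min\{\sqrt n,c_1n/|\tau|\}\rfloor\ge1$. Up to constants, majorize the factor $a=0$ by the polynomial \eqref{eq:periodic} of degree $K_0$, and the other factors by that of degree $K$. Majorize $\1_{\{|Z|\le1\}}$ by $2\omega(Z)$ and $\1_{\{|\sigma|\le2\}}$ by $5\omega(\sigma)$, with $b=c_0$ in \eqref{eq:omega}.

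Expand the product into frequencies $\nu=(\nu_0,\nu')\in\Z\times\Z^{11}$. The integral in $\sigma$ is bounded, and it vanishes unless $|\nu\cdot\gamma|\le1$. Also,
\[
 \E\exp\Big[\ii\sum_{j\in A}\delta_j\{\psi(X_j')-\psi(X_j)\}\Big]
 =\{1-D(\psi)/2\}^{|A|}\le e^{-nD(\psi)/5}.
\]
We obtain the upper bound
\begin{equation}\label{eq:nu-sum}
 \frac C{K_0K^{11}}\sum_{\substack{|\nu'|_\infty\le K\\|\nu\cdot\gamma|\le1}}
 \int_{-c_0}^{c_0}\exp\Big\{-\frac n5D\Big(\rho g+\frac\tau{\bar n}\,\nu\cdot\beta\Big)\Big\}\dd\rho.
\end{equation}
For each $\nu'$, at most $C$ values of $\nu_0$ occur. For these values,
\[
 \nu\cdot\beta=\nu'\cdot\bar\beta+(\nu\cdot\gamma)\beta_0/\gamma_0,
\]
and the last term has bounded $L^2$ norm. Choose $c_1$ so small that $|\tau\nu'|/\bar n\le c_0$ throughout the sum. Then \eqref{eq:good} and Lemma~\ref{lem:D}(i) give
\[
 D\Big(\rho g+\frac\tau{\bar n}\,\nu\cdot\beta\Big)\ge c\,\frac{\tau^2}{n^2}(|\nu'|-C)_+^2.
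\]
Use this bound for half of the exponent in \eqref{eq:nu-sum}, and use \eqref{eq:one-dim} for the other half. The result is at most
\[
 \frac C{nK^{11}}\sum_{\nu'\in\Z^{11}}e^{-c\tau^2(|\nu'|-C)_+^2/n}
 \le\frac Cn\Big(\frac{1+\sqrt n/|\tau|}K\Big)^{11}\le\frac Cn\mu(\tau)^{11}.
 \qedhere
\]
\end{proof}

\subsection{The localized multiplicative inequality}

Let $Y=\lfloor G_A\rfloor+\lfloor G_B\rfloor$, so that $0\le G-Y<2$. Define
\[
 J(s,y)=\E\big[e^{\ii sV}\1_{\{Y=y\}}\big],\qquad
 f_*(s)=\sqrt n\,\sup_{y\in\Z}|J(s,y)|.
\]
By \eqref{eq:concentration}, $f_*\le C$. The following proposition is a form of the inequality of \cite{BG97,BG99} in which the linear part is localized.

\begin{proposition}\label{prop:mult}
For all real $s\ne s'$,
\begin{equation}\label{eq:mult}
 f_*(s)f_*(s')\le C\mu(s-s')^{11/2}.
\end{equation}
In particular, $f_*(s)\le C\mu(s)^{11/2}$ for $s\ne0$.
\end{proposition}

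\begin{proof}
Chebyshev's inequality gives $f_*(0)\ge c$, so the last assertion follows from \eqref{eq:mult}. Put $\tau=s-s'$. Since $f_*\le C$, we may assume $1\le|\tau|\le c_1n$. Fix $y,y'\in\Z$, and use primes for quantities computed from the second sample.

Let $\epsilon_j$, $j\in A$, be independent and uniform on $\{0,1\}$. Interchange $X_j$ and $X_j'$ whenever $\epsilon_j=1$, and mark the resulting quantities by a superscript $\epsilon$. The joint law of the two samples is unchanged. With $\E_\epsilon$ denoting expectation over $\epsilon$ alone, we have $J(s,y)\overline{J(s',y')}=\E\Lambda$, where
\[
 \Lambda=\E_\epsilon\big[e^{\ii sV^\epsilon-\ii s'V'^\epsilon}\1_{\{Y^\epsilon=y,\ Y'^\epsilon=y'\}}\big].
\]
Interchanges preserve $G+G'$. Hence $\Lambda=0$ unless $|G+G'-y-y'|\le4$. By \eqref{eq:concentration} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 |J(s,y)J(s',y')|^2\le Cn^{-1/2}\E|\Lambda|^2.
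\end{equation}
Separating the values of $\lfloor G_B\rfloor$ and $\lfloor G_B'\rfloor$ gives
\[
 |\Lambda|^2\le4\sum_{l,l'\in\Z}\omega(G_B-l)\,\omega(G_B'-l')\,|\Lambda_{l,l'}|^2,
\]
where $b=1$ in \eqref{eq:omega} and
\[
 \Lambda_{l,l'}=\E_\epsilon\big[e^{\ii sV^\epsilon-\ii s'V'^\epsilon}
 \1_{\{\lfloor G_A^\epsilon\rfloor=y-l,\ \lfloor G_A'^\epsilon\rfloor=y'-l'\}}\big].
\]
Expand $|\Lambda_{l,l'}|^2$ using an independent copy $\epsilon^*$ of $\epsilon$. Put $\delta_j=\epsilon_j-\epsilon_j^*$, and define $Z$ and $\zeta$ by \eqref{eq:Z-zeta}. All terms involving only indices in $B$ cancel. The part of the phase that depends on the variables indexed by $B$ is therefore
\[
 s\sum_{i\in B}\zeta(X_i)+s'\sum_{i\in B}\zeta(X_i').
\]
Integrate over these variables, using the Fourier representation of $\omega$. Uniformly in $l,l'$, the result has modulus at most
\[
 C\int_{-1}^1\int_{-1}^1\exp\Big[-\frac n4\{D(\sigma g+s\zeta)+D(\sigma'g+s'\zeta)\}\Big]\dd\sigma'\dd\sigma.
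\]
Subadditivity of $\sqrt D$ implies $D(\psi)+D(\psi')\ge D(\psi)/2+D(\psi-\psi')/4$. By \eqref{eq:one-dim}, the double integral is thus at most
\[
 Cn^{-1/2}\int_{-2}^2e^{-nD(\sigma g+\tau\zeta)/16}\dd\sigma.
\]
The product of the indicators for $\epsilon$ and $\epsilon^*$ is nonzero for at most one pair $(l,l')$. When it is nonzero, $|Z|=|G_A^\epsilon-G_A^{\epsilon^*}|\le1$. Consequently, $\E|\Lambda|^2\le Cn^{-1/2}\mathcal K(\tau)$. Lemma~\ref{lem:bilinear} and \eqref{eq:CS} now give
\[
 |J(s,y)J(s',y')|^2\le Cn^{-2}\mu(\tau)^{11},
\]
which is \eqref{eq:mult}.
\end{proof}

\subsection{Summation over frequency windows}

We first record that, for $K\ge1$ and $v\in\R$,
\begin{equation}\label{eq:joint-tail}
 \Pp(|G-v|\le2K,\ |Q|\ge K/2)\le CK^{-4}n^{-1/2}.
\end{equation}
Split the indices into three groups of nearly equal size. Every pair avoids some group, so $Q=Q_1+Q_2+Q_3$, where $Q_j$ is a sum over pairs avoiding group $j$. By \eqref{eq:pair-moment}, $\Pp(|Q_j|\ge K/6)\le CK^{-5}$. Conditioning on the other two groups and applying \eqref{eq:concentration} proves \eqref{eq:joint-tail}.

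\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $n^{1/4}\le T\le2n$, and take $m$ and $v$ as in the definition of $\cI(T)$. A smooth partition of unity gives $m=\sum_km_k$, where $k$ runs over $O(T)$ integers and $m_k$ is supported in $[k-1,k+1]\cap[T/2,2T]$. Let $f_k$ be the supremum of $f_*$ on this window. Put
\[
 w_k(x)=\int m_k(s)e^{\ii sx}\dd s,\qquad\text{so that}\qquad
 |w_k(x)|\le CT^{-1}(1+|x|)^{-6}.
\]
The integral to be estimated is $\sum_k\E w_k(V-v)$. For $K\ge4$, the definition of $f_*$ gives
\[
 \big|\E\big[w_k(V-v)\1_{\{|Y-v|\le K\}}\big]\big|\le CT^{-1}n^{-1/2}Kf_k.
\]
If $|Y-v|>K$, then $K'<|G-v|\le2K'$ for some $K'=2^{j-1}K$ with $j\ge0$. In that case $|V-v|\ge K'/2$ or $|Q|\ge K'/2$. Summing \eqref{eq:concentration} and \eqref{eq:joint-tail} over $j$ yields
\[
 \E\big[|w_k(V-v)|\1_{\{|Y-v|>K\}}\big]\le CT^{-1}n^{-1/2}K^{-4}.
\]
Taking $K$ of order $f_k^{-1/5}$, we obtain
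\begin{equation}\label{eq:windows}
 \cI(T)\le CT^{-1}n^{-1/2}\sum_kf_k^{4/5}.
\end{equation}

If $T\le\sqrt n$, Proposition~\ref{prop:mult} gives $f_k\le CT^{-11/2}$. Hence $\cI(T)\le Cn^{-1/2}T^{-22/5}$. The sum of these bounds over dyadic $T\ge n^{1/4}$ is $O(n^{-8/5})$.

If $T>\sqrt n$, then $f_k\le\lambda_T:=C(T/n)^{11/2}$. Fix $0<\lambda\le\lambda_T$ and put $x=\lambda^{-4/11}$. Note that $x\ge c$ and $Tx/n\ge c$. By \eqref{eq:mult}, any two points at which $f_*>\lambda$ are at distance at most $Cx$ or at least $cn/x$. Cover $[T/2,2T]$ by $O(Tx/n)$ intervals shorter than $cn/x$. In each of them, the set $\{f_*>\lambda\}$ meets $O(x)$ windows. Therefore
\[
 \#\{k:f_k>\lambda\}\le C(T/n)\lambda^{-8/11}.
\]
Since $8/11<4/5$,
\[
 \sum_kf_k^{4/5}\le C\frac Tn\int_0^{\lambda_T}\lambda^{-1/5-8/11}\dd\lambda
 \le C\Big(\frac Tn\Big)^{7/5}.
\]
By \eqref{eq:windows}, $\cI(T)\le Cn^{-3/2}(T/n)^{2/5}$. The sum over dyadic $T\le2n$ is $O(n^{-3/2})$. Lemma~\ref{lem:smoothing} with $H=n$ completes the proof.
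\end{proof}

\subsection{Optimality}

The lattice structure of the Wilcoxon statistic is a well-known obstruction to expansions of higher order. It occurs at exactly the rate of Theorem~\ref{thm:large}.

\begin{proposition}\label{prop:wilcoxon}
Let $P$ be uniform on $[-1,1]$ and $h(x,y)=\sqrt{12}\,\1_{\{x+y>0\}}$. Then \eqref{eq:assumptions} holds and $r=\infty$. Every continuous function $N$ satisfies $\norm{F_n-N}_\infty\ge cn^{-3/2}$.
\end{proposition}

\begin{proof}
Here $g(x)=\sqrt3\,x$, which gives \eqref{eq:assumptions}. The operator with kernel $h$ maps $u$ to $\sqrt3\int_{-x}^1u(y)\dd y$ and is injective. It differs from $\Pi\eta\Pi$ by an operator of finite rank, so $r=\infty$. The statistic $S_n$ has bounded variance and lies on a lattice whose span is of order $n^{-3/2}$. By Chebyshev's inequality, it has an atom of mass at least $cn^{-3/2}$.
\end{proof}

\section{Finite rank and the exponent $5/4$}\label{sec:finite}

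We now assume $1\le r<\infty$. We use van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Stein}: if $\varphi$ is smooth and real, $a$ is continuously differentiable, and $|\varphi''|\ge\lambda>0$ on an interval $I$, then
\begin{equation}\label{eq:vdC}
 \Big|\int_Ia\,e^{\ii\varphi}\Big|\le C\lambda^{-1/2}\Big(\sup_I|a|+\int_I|a'|\Big).
\end{equation}

\subsection{Reduction to linear phases}

The operator $\eta-\Pi\eta\Pi$ has rank at most two. Hence
\[
 \eta(x,y)=\sum_{a=1}^R\lambda_ae_a(x)e_a(y),\qquad \lambda_a\ne0,\quad R\le r+2,
\]
with centered orthonormal functions $e_a$. They lie in $L^5(P)$, since $|e_a(x)|\le C\norm{\eta(x,\cdot)}_2$. Put $e=(e_1,\ldots,e_R)$ and
\[
 q(z)=\sum_a\lambda_az_a^2,\qquad q^*(u)=\sum_au_a^2/\lambda_a,\qquad \Xi=\sum_{i=1}^ne(X_i).
\]
Let $d=\{q(e)-\sum_a\lambda_a\}/2$, which is centered and square integrable, and let $\tilde g=g-d/\bar n$. Up to an additive constant,
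\[
 V=\sum_{i=1}^n\tilde g(X_i)+\frac{q(\Xi)}{2\bar n}.
\]
The constant does not affect $\cI(T)$, and we drop it.

Fix a small $\varepsilon>0$ and let
\[
 H=n^{1-1/(2r+2)},\qquad n^{1/4}\le T\le2H,\qquad \varrho=Tn^{-1/2+2\varepsilon}.
\]
If $\varepsilon$ is small enough, then for large $n$,
\begin{equation}\label{eq:rho}
 \varrho\le\sqrt n,\qquad \varrho^2\le T,\qquad \varrho=o(T).
\end{equation}
For $T/2\le s\le2T$, the Fresnel formula is
\[
 e^{\ii sq(z)/(2\bar n)}=c_q\Big(\frac{\bar n}s\Big)^{R/2}
 \int_{\R^R}e^{\ii u\cdot z-\ii\bar nq^*(u)/(2s)}\dd u,
\]
where $c_q$ depends only on $q$. The right side is a product of $R$ one-dimensional improper integrals. Insert the cutoff $\chi_\varrho(u)=\prod_a\chi(u_a/\varrho)$, with $\chi$ as in Lemma~\ref{lem:smoothing}. By \eqref{eq:vdC}, the resulting expression is bounded uniformly in $z$.

If $|z|\le n^{1/2+\varepsilon}$, the cutoff changes the value by $O(n^{-2})$. Indeed, for $|u_a|\ge\varrho/2$ the derivative of the phase has modulus at least $cn|u_a|/T$. Each integration by parts then gains a factor $O(T/(n\varrho^2))=O(n^{-1/4})$. By \eqref{eq:tail}, $\Pp(|\Xi|>n^{1/2+\varepsilon})\le Cn^{-3/2}$. Taking $z=\Xi$ gives
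\begin{equation}\label{eq:fresnel}
 f(s)=c_q\Big(\frac{\bar n}s\Big)^{R/2}\int\chi_\varrho(u)e^{-\ii\bar nq^*(u)/(2s)}
 \vartheta(s\tilde g+u\cdot e)^n\dd u+O(n^{-3/2}).
\end{equation}

\subsection{Integration over strips}

By Cram\'er's condition, a thin strip parallel to the direction of $g$ contains essentially one peak, however long the strip is.

\begin{lemma}\label{lem:strip}
Let $\xi:\mathcal X\to\R^p$ be square integrable, and suppose that $(g,\xi)$ has nonsingular covariance. For each $b>0$, uniformly over unit cubes $\mathcal C\subset\R^p$,
\[
 \int_{|\sigma|\le8H}\int_{\mathcal C}e^{-bnD(\sigma\tilde g+w\cdot\xi)}\dd w\dd\sigma\le C_bn^{-(p+1)/2}.
\]
\end{lemma}

\begin{proof}
There is $c_2>0$ such that, for large $n$,
\begin{equation}\label{eq:strip}
 D(\sigma\tilde g+w\cdot\xi)\ge c\min\{1,\sigma^2+|w|^2\},\qquad |\sigma|\le16H,\quad|w|\le c_2.
\end{equation}
Near the origin this follows from parts (i) and (ii) of Lemma~\ref{lem:D}. When $|\sigma|$ is bounded away from zero, use part (iii) and
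\[
 \sqrt{D(\sigma\tilde g+w\cdot\xi)}\ge\sqrt{D(\sigma g)}-C|w|-CH/n.
\]
Divide $\mathcal C$ into a bounded number of closed cubes of diameter at most $c_2$. On the product of such a cube with $[-8H,8H]$, let $(\sigma_0,w_0)$ minimize $D(\sigma\tilde g+w\cdot\xi)$. Subadditivity gives
\[
 4D(\sigma\tilde g+w\cdot\xi)\ge D\big((\sigma-\sigma_0)\tilde g+(w-w_0)\cdot\xi\big).
\]
By \eqref{eq:strip}, the integral over this product is at most $Cn^{-(p+1)/2}+CHe^{-cn}$.
\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We claim that
\begin{equation}\label{eq:claim}
 \cI(T)\le C\varrho^{r+3/2}T^{-2-r/2}+Cn^{-3/2}.
\end{equation}
If $\varrho$ is below a sufficiently small constant, Lemma~\ref{lem:D} gives $D(s\tilde g+u\cdot e)\ge c$ throughout the integral in \eqref{eq:fresnel}. That integral is then exponentially small, and \eqref{eq:claim} holds. We may therefore assume $\varrho\ge c$. Let $I$ be the integral of the main term of \eqref{eq:fresnel} against $m(s)e^{-\ii sv}\dd s$.

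Suppose first that $g$ is not in the span of the $e_a$. Then the functions $\Pi e_a$ are linearly independent, so $R=r$. Apply Lemma~\ref{lem:strip} with $\xi=e$ to each of $O(\varrho^r)$ unit cubes. This gives
\begin{equation}\label{eq:case-one}
 |I|\le CT^{-1}(n/T)^{r/2}\varrho^rn^{-(r+1)/2}=C\varrho^rT^{-1-r/2}n^{-1/2}.
\end{equation}
Since $Tn^{-1/2}\le\varrho\le C\varrho^{3/2}$, this implies \eqref{eq:claim}.

Now suppose that $g=\gamma\cdot e$, where $|\gamma|=1$. Then $r$ is the rank of the restriction of $q$ to $\gamma^\perp$. A vector in the radical of this restriction must be proportional to $(\gamma_a/\lambda_a)_a$, which lies in $\gamma^\perp$ exactly when $q^*(\gamma)=0$. Hence
\[
 R=r+1\quad\text{if }q^*(\gamma)\ne0,\qquad R=r+2\quad\text{if }q^*(\gamma)=0.
\]
Substitute $y=s\gamma+u$, and write $y=\sigma\gamma+w$ with $w\perp\gamma$. On the support of the integrand, $|w|+|\sigma-s|\le C\varrho$, and so $T/4\le\sigma\le4T$. We integrate first in $s$, with $y$ fixed. The interval of integration has length $O(\varrho)$. The phase equals $-\bar nq^*(y)/(2s)$ plus an affine function of $s$, so its second derivative has modulus at least $cn|q^*(y)|/T^3$. The amplitude is
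\[
 a(s)=c_q\,m(s)(\bar n/s)^{R/2}\chi_\varrho(y-s\gamma)\vartheta(\psi_s)^n,\qquad
 \psi_s=\sigma\tilde g+w\cdot e+(\sigma-s)d/\bar n.
\]
Put $D_y=D(\sigma\tilde g+w\cdot e)$. Lemma~\ref{lem:D}(i) and \eqref{eq:rho} give $D(\psi_s)\ge D_y/2-C/n$. Since $d$ is centered, $|\E\{d(X_1)e^{\ii\psi_s(X_1)}\}|\le\norm d_2\sqrt{D(\psi_s)}$. Consequently,
\[
 |\partial_s\vartheta(\psi_s)^n|\le C\sqrt{D(\psi_s)}\,e^{-(n-1)D(\psi_s)/2}\le Cn^{-1/2}e^{-cnD_y}.
\]
Using $\varrho\le\sqrt n$ once more, we find
\[
 \sup|a|+\int|a'|\le CT^{-1}(n/T)^{R/2}e^{-cnD_y}.
\]
Thus \eqref{eq:vdC} and the trivial bound yield
\begin{equation}\label{eq:after-vdC}
 |I|\le CT^{-1}\Big(\frac nT\Big)^{R/2}\int_{T/4}^{4T}\int_{|w|\le C\varrho}
 \min\Big\{\varrho,\Big(\frac{T^3}{n|q^*(y)|}\Big)^{1/2}\Big\}e^{-cnD_y}\dd w\dd\sigma.
\end{equation}
Lemma~\ref{lem:strip} applies with $p=R-1$ and with $\xi$ the component of $e$ in $\gamma^\perp$.

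If $q^*(\gamma)\ne0$, then $|q^*(y)|\ge cT^2$, and the minimum is at most $C(T/n)^{1/2}$. As $R=r+1$, summing over $O(\varrho^r)$ cubes gives \eqref{eq:case-one} again.

If $q^*(\gamma)=0$, then $q^*(y)=2\sigma\ell(w)+q^*(w)$, where $\ell(w)=\sum_a\gamma_aw_a/\lambda_a$ is a nonzero linear functional on $\gamma^\perp$. By \eqref{eq:rho}, $|q^*(w)|\le CT$, so $|q^*(y)|\ge cT(|\ell(w)|-C)$. Since $Tn^{-1/2}\le\varrho$, the minimum in \eqref{eq:after-vdC} is at most $C\varrho(1+|\ell(w)|)^{-1/2}$. Here $\gamma^\perp$ has dimension $r+1$. The suprema of this bound over the unit cubes covering $\{|w|\le C\varrho\}$ therefore sum to $O(\varrho^{r+3/2})$. Hence
\[
 |I|\le CT^{-1}(n/T)^{1+r/2}\varrho^{r+3/2}n^{-(r+2)/2}=C\varrho^{r+3/2}T^{-2-r/2}.
\]
This completes the proof of \eqref{eq:claim}.

Because $r\ge1$ and $T\le2H$, the first term in \eqref{eq:claim} equals
\[
 Cn^{(2r+3)\varepsilon}\,T^{(r-1)/2}n^{-r/2-3/4}\le Cn^{(2r+3)\varepsilon}\,n^{-\frac32+\frac1{2r+2}}.
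\]
Also, $(H\sqrt n)^{-1}=n^{-3/2+1/(2r+2)}$. There are $O(\log n)$ dyadic values of $T$, and $\varepsilon$ is arbitrarily small. The theorem follows from Lemma~\ref{lem:smoothing}.
\end{proof}

\subsection{Optimality}

The example of G\"otze and van Zwet, given in \cite{BGZ97} and \cite[Example~1]{BG22}, couples the linear and quadratic parts through fractional parts at a scale depending on $n$. We build a coupling of this kind into one fixed law, at infinitely many scales, for a non-reducible kernel.

\begin{proposition}\label{prop:five-fourths}
There are a law $P$ and a bounded kernel $h$ satisfying \eqref{eq:assumptions}, with $r=1$ and $g_1$ uniformly distributed on an interval, such that the following holds. If
\[
 \widetilde N_n=\Phi+\Phi'\sum_{j=1}^pn^{-j/2}P_j
\]
for a fixed $p$ and fixed polynomials $P_j$, then for infinitely many $n$,
\[
 \|F_n-\widetilde N_n\|_\infty\ge n^{-5/4}/\log n.
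\]
\end{proposition}

\begin{proof}
Let $b_1,\ldots,b_n$ be independent and uniform on $[-1/2,1/2]$. Put $\Sigma=\sum_ib_i$ and $\alpha=\sqrt n/\bar n$. For fixed $u$, define
\[
 A_n(u)=\E\exp\Big[2\pi\ii\Big\{u\Sigma+\frac\alpha2\Big(\Sigma^2-\sum_ib_i^2\Big)\Big\}\Big].
\]
We first show that
\begin{equation}\label{eq:A-limit}
 n^{1/4}|A_n(u)|\longrightarrow c(u)>0.
\end{equation}
Let $\varphi_n(y)=\E\exp[2\pi\ii\{yb_1-\alpha(b_1^2-1/12)/2\}]$. Lemma~\ref{lem:D}(ii), applied to $(b_1,b_1^2)$, gives $|\varphi_n(y)|\le e^{-cy^2}$ for $|y|\le c$ and large $n$. For $|y|\ge c$, we have $|\varphi_n(y)|\le\min\{1-c',C/|y|\}$ with $c'>0$. This follows from $\varphi_n(y)=\sin(\pi y)/(\pi y)+O(\alpha)$ and an integration by parts. In particular, $\varphi_n^n$ is integrable. The Fresnel formula, regularized by a Gaussian factor that is then removed by dominated convergence, gives
\[
 |A_n(u)|=\alpha^{-1/2}\Big|\int\varphi_n(y)^ne^{-\ii\pi(y-u)^2/\alpha}\dd y\Big|.
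\]
Substitute $y=z/\sqrt n$. We have $\alpha\sqrt n\to1$, and $b_1$ and $b_1^2$ are uncorrelated. Thus $\varphi_n(z/\sqrt n)^n\to c\,e^{-\pi^2z^2/6}$ with $c>0$, while
\[
 (y-u)^2/\alpha-u^2/\alpha\longrightarrow-2uz.
\]
The bounds on $\varphi_n$ justify passing to the limit under the integral. We obtain \eqref{eq:A-limit} with $c(u)=c\int e^{-\pi^2z^2/6+2\pi\ii uz}\dd z>0$.

Next we choose integers $l_j$ and $k_j$ recursively. Let $l_1=0$. Given $l_j$, use \eqref{eq:A-limit} to choose $k_j>l_j$ so large that $n_j=4^{k_j}$ satisfies
\begin{equation}\label{eq:k-choice}
 |A_{n_j}(2^{l_j})|\ge(n_j\log n_j)^{-1/4}.
\end{equation}
Then set $l_{j+1}=7k_j$.

Let $b$ be uniform on $[-1/2,1/2]$. We define $x\in[-1/2,1/2]$ through the binary digits of $x+1/2$. For each $j$, the $6k_j$ digits after position $k_j$ are copies of the $6k_j$ digits of $b+1/2$ after position $l_j$. All other digits are fair bits, independent of each other and of $b$. The source blocks are disjoint, and so are the target blocks. Hence $x$ is uniform. By construction,
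\begin{equation}\label{eq:resonance}
 2^{k_j}(x+1/2)-2^{l_j}(b+1/2)\in\Z+O(2^{-6k_j}).
\end{equation}
Let $P$ be the law of $(x,b)$, and define
\[
 h\big((x,b),(x',b')\big)=\sqrt{12}\,(x+x'+bb').
\]
Then $g=\sqrt{12}\,x$ and $\eta=\sqrt{12}\,bb'$, so \eqref{eq:assumptions} holds. The first digit of $x+1/2$ is independent of $b$. Hence $b$ is not a multiple of $g$, and $r=1$.

Take $n=n_j$ and $s=2\pi\,2^{k_j}/\sqrt{12}$. By \eqref{eq:resonance} and \eqref{eq:k-choice},
\[
 |f(s)|=|A_n(2^{l_j})|+O(n^{-2})\ge\tfrac12(n\log n)^{-1/4}
\]
for large $j$. The corresponding frequency for $S_n$ is $t=s\sqrt n$, which is a constant multiple of $n$. At this frequency the Fourier--Stieltjes transform of $\widetilde N_n$ is exponentially small. Integration by parts therefore gives
\[
 c(n\log n)^{-1/4}\le t\int|F_n(z)-\widetilde N_n(z)|\dd z.
\]
Since $h$ is bounded, Hoeffding's inequality for $U$-statistics \cite{Hoeffding63} gives $\Pp(|S_n|>z)\le2e^{-cz^2}$. The last integral is thus at most $C\sqrt{\log n}\,\|F_n-\widetilde N_n\|_\infty+n^{-2}$. It follows that
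\[
 \|F_n-\widetilde N_n\|_\infty\ge cn^{-5/4}(\log n)^{-3/4}
\]
for $n=n_j$ and all large $j$. This proves the proposition.
\end{proof}

\end{document}
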